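\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathtools}
\usepackage[margin=1in]{geometry}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{question}{Question}}

\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\of}{\subseteq}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}

\title{Upward closed families and the Roller Coaster Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $i_k(G)$ for the number of independent $k$-sets of a graph $G$, and call $G$ \emph{well-covered} when its maximal independent sets share a common size $q$. The Roller Coaster Conjecture of Michael and Traves, proved by Cutler and Pebody, says that well-covered graphs realize every ordering of the numbers $i_{\ceil{q/2}}(G),\ldots,i_q(G)$.

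We give a short, self-contained proof. By repeating one gluing operation, we show that the level sizes of any upward closed family of independent sets in a well-covered graph are, after scaling and rounding down, the numbers $i_k(H)$ of another well-covered graph $H$. The conjecture follows by choosing a suitable family in a complete multipartite graph.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

How much can the numbers of independent sets of different sizes in a graph constrain one another? For a finite simple graph $G$, denote by $\I(G)$ the family of its independent sets, by $\I_k(G)$ the subfamily of those with $k$ elements, and by $\alpha(G)$ the largest size of an independent set. With $i_k(G)=\abs{\I_k(G)}$, the list $(i_0(G),\ldots,i_{\alpha(G)}(G))$ is the \emph{independence sequence} of $G$. We abbreviate $\set{1,\ldots,n}$ to $[n]$. Among all graphs, the relative order of the terms after $i_0(G)=1$ is unrestricted.

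\begin{thm}[Alavi, Malde, Schwenk, Erd\H{o}s \cite{AMSE}]
For each $q\ge1$, every strict ordering of $i_1(G),\ldots,i_q(G)$ occurs for some graph $G$ with $\alpha(G)=q$.
\end{thm}

The situation changes if $G$ is \emph{well-covered}, that is, if each of its maximal independent sets has size $\alpha(G)$. Brown, Dilcher, and Nowakowski \cite{BDN} expected the sequence to be unimodal in this case. Michael and Traves found counterexamples, but they also found a restriction.

\begin{thm}[Michael, Traves \cite{MT}]\label{T:mt}
If $G$ is well-covered and $\alpha(G)=q$, then $i_k(G)/\binom qk$ is a nondecreasing function of $k$ for $0\le k\le q$.
\end{thm}

So the sequence cannot fall before the index $\ceil{q/2}$. Their Roller Coaster Conjecture asserts that from this index onward any order is possible. They verified it for $q\le7$, Matchett \cite{M} reached $q\le 11$, and Cutler and Pebody \cite{CP} settled every case. Later work treats subclasses of well-covered graphs \cite{LM} and an analogue for Gorenstein algebras \cite{HN}.

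The proof in \cite{CP}, which is the only one we know of, passes through an approximate converse to Theorem~\ref{T:mt}. It defines auxiliary graphs $H_{k,q;m}$ whose vertices are functions on families of $k$-sets, determines their cliques, and extracts a limiting polynomial for each $k$. It then shows that such limits are closed under positive linear combinations, by joining many copies of the approximating graphs so as to balance their scaling factors. Finally, it writes a target polynomial as one of these combinations.

We replace these steps by a single observation. If several copies of a well-covered graph are glued along a vertex set $U$, and the unglued parts are joined to each other, then the result is still well-covered, and every independent set is replicated except for the subsets of $U$. Any downward closed family of independent sets can therefore be made negligible, one member at a time. No auxiliary graphs have to be analyzed or combined, and no limit is taken.

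We owe to \cite{CP} the plan of proving a converse to Theorem~\ref{T:mt} and applying it to a nearly constant sequence, and also the idea of making small independent sets rare by placing each in many maximal ones. Indeed, their graphs can be recovered from a special case of our procedure, as we explain in Section~\ref{S:conclusion}. We claim no novelty for gluing as such. Doubling along a vertex set is a standard tool in hypergraph quasirandomness (see \cite{ACHPS}), a similar replication of rank intervals underlies Billera and Hetyei's description of the cone of flag $f$-vectors of graded posets \cite{BH}, and operations preserving well-coveredness are the basis of Matchett's approach \cite{M}. Our contribution is the general statement about upward closed families, Theorem~\ref{T:upset}, and the shortcut it provides.

Section~\ref{S:construction} contains the gluing operation and Theorem~\ref{T:upset}. Section~\ref{S:converse} deduces the converse to Theorem~\ref{T:mt}, and Section~\ref{S:proof} completes the new proof of the following theorem. None of the cited results is used.

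\begin{thm}[Cutler, Pebody \cite{CP}]\label{T:rct}
Let $q\ge1$, put $h=\ceil{q/2}$, and let $\pi$ be any permutation of $\set{h,\ldots,q}$. Then some well-covered graph $H$ with $\alpha(H)=q$ satisfies
\[
	i_{\pi(h)}(H)<i_{\pi(h+1)}(H)<\cdots<i_{\pi(q)}(H).
\]
\end{thm}

\section{Graph Construction}\label{S:construction}

\begin{definition}
Let $G$ be a graph, $U\of V(G)$, and $m\ge1$. To form the \emph{book} $B(G,U,m)$, take $m$ disjoint copies of $G$, called \emph{pages}, identify the $m$ copies of each vertex of $U$, and add an edge between every two vertices that have no page in common. Each vertex of the book \emph{projects} to the vertex of $G$ of which it is a copy.
\end{definition}

For example, $B(G,V(G),m)=G$, while $B(G,\emptyset,m)$ is the join of $m$ copies of $G$.

\begin{lem}\label{L:book}
Let $G$ be well-covered with $\alpha(G)=q$, and let $B=B(G,U,m)$.
\begin{enumerate}
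\item The graph $B$ is well-covered with $\alpha(B)=q$.
\item The independent sets of $B$ are exactly the copies, on the pages, of the independent sets of $G$. A set $I\in\I(G)$ has one copy if $I\of U$, and $m$ distinct copies otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Each page is an induced copy of $G$. Vertices outside $U$ on different pages are adjacent, so every independent set of $B$ lies on one page. This gives (2), since different pages meet exactly in $U$. A maximal independent set of $B$ is also maximal within a page containing it, so it has size $q$. This gives (1).
\end{proof}

Call a family $\F\of\I(G)$ \emph{upward closed} if every independent set that contains a member of $\F$ belongs to $\F$.

\begin{thm}\label{T:upset}
Let $G$ be well-covered with $\alpha(G)=q$, and let $\F\of\I(G)$ be upward closed. Then there are a well-covered graph $H$ with $\alpha(H)=q$ and a positive integer $T$ such that
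\[
	\floor{\frac{i_k(H)}{T}}=\abs{\F\cap\I_k(G)}\qquad\text{for } 0\le k\le q.
\]
\end{thm}

\begin{proof}
List the independent sets of $G$ outside $\F$ as $D_1,\ldots,D_n$, and put $m=n+1$ and $T=m^n$. Starting from $G_0=G$, define
\[
	G_t=B(G_{t-1},U_t,m)\qquad\text{for } t=1,\ldots,n,
\]
where $U_t$ is the set of vertices of $G_{t-1}$ that project into $D_t$ under the composite projection to $G$. By Lemma~\ref{L:book}(1), the graph $H=G_n$ is well-covered with $\alpha(H)=q$.

By Lemma~\ref{L:book}(2), each independent set of $G_t$ projects onto a set $I\in\I(G)$ of the same size; call it a \emph{lift} of $I$. A lift of $I$ in $G_{t-1}$ lies in $U_t$ exactly when $I\of D_t$. Hence step $t$ leaves the number of lifts of $I$ unchanged if $I\of D_t$, and multiplies it by $m$ otherwise.

Since $\F$ is upward closed, no member of $\F$ is contained in any $D_t$. Each member of $\F$ therefore has exactly $m^n=T$ lifts in $H$. The set $D_t$ gains nothing at step $t$, so it has at most $m^{n-1}$ lifts. Thus $D_1,\ldots,D_n$ together have at most $nm^{n-1}<T$ lifts, and so
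\[
	0\le i_k(H)-T\abs{\F\cap\I_k(G)}<T.\qedhere
\]
\end{proof}

\section{Partial converse to Theorem~\ref{T:mt}}\label{S:converse}

We now apply Theorem~\ref{T:upset} to a complete multipartite graph.

\begin{thm}\label{T:converse}
For any integers $0\le w_1\le\cdots\le w_q$, there are a well-covered graph $H$ with $\alpha(H)=q$ and a positive integer $T$ such that
\[
	\floor{\frac{i_k(H)}{T}}=\binom qk w_k\qquad\text{for } 1\le k\le q.
\]
\end{thm}

\begin{proof}
Let $G$ be the complete multipartite graph with parts $V_1,\ldots,V_{w_q+1}$, each of size $q$. Its maximal independent sets are the parts, so it is well-covered with $\alpha(G)=q$. For each $k\in[q]$, put into $\F$ all the $k$-subsets of $V_1,\ldots,V_{w_k}$; there are $\binom qk w_k$ of them. An independent set containing one of these lies in the same part, and the sequence $(w_k)$ is nondecreasing, so $\F$ is upward closed. Apply Theorem~\ref{T:upset}.
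\end{proof}

\section{Proof of the Roller Coaster Conjecture}\label{S:proof}

It remains to choose the numbers $w_k$. A factor $k!\,(q-k)!$ cancels the binomial coefficient, and it grows quickly enough in the second half to absorb a small perturbation.

\begin{proof}[Proof of Theorem~\ref{T:rct}]
Put $w_k=0$ for $1\le k<h$, and
\[
	w_k=k!\,(q-k)!\,\bigl(q^2+\pi^{-1}(k)\bigr)\qquad\text{for } h\le k\le q.
\]
If $h\le k<q$, then $k\ge q-k$, so $\frac{k+1}{q-k}\ge1+\frac1q$ and
\[
	\frac{w_{k+1}}{w_k}
	=\frac{k+1}{q-k}\cdot\frac{q^2+\pi^{-1}(k+1)}{q^2+\pi^{-1}(k)}
	\ge\left(1+\frac1q\right)\frac{q^2}{q^2+q}=1.
\]
Theorem~\ref{T:converse} therefore gives a well-covered graph $H$ with $\alpha(H)=q$ and a positive integer $T$ such that
\[
	\floor{\frac{i_{\pi(j)}(H)}{T}}=q!\,(q^2+j)\qquad\text{for } h\le j\le q.
\]
The right side is strictly increasing in $j$, and hence so is $i_{\pi(j)}(H)$.
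\end{proof}

\section{Conclusion}\label{S:conclusion}

The two intermediate results of \cite{CP} can both be read off from the argument above, although neither is needed for it.

The first is the converse to Theorem~\ref{T:mt} for real sequences. Suppose that the real numbers $a_k/\binom qk$, for $k\in[q]$, are nonnegative and nondecreasing. Given $L>0$, apply Theorem~\ref{T:converse} with $w_k=\lfloor La_k/\binom qk\rfloor$. Then
\[
	\abs{\frac{i_k(H)}{LT}-a_k}<\frac{2^q}{L}\qquad\text{for } 1\le k\le q,
\]
and the error is arbitrarily small when $L$ is large.

The second is the construction of $H_{k,q;m}$. By induction on $n$, a vertex of our graph $G_n$ is a pair $(v,x)$, where $v\in V(G)$ and $x$ records a page number in $[m]$ for each step $t$ with $v\notin D_t$. Two vertices $(u,x)$ and $(v,y)$ are adjacent exactly when $uv\in E(G)$ or $x$ and $y$ record different pages at some step. If $G$ is the edgeless graph on $[q]$, the number $m$ is arbitrary, and $D_1,\ldots,D_n$ are the $k$-subsets of $[q]$, then this describes the complement of $H_{k,q;m}$. Building the graph one step at a time is what removes the need to analyze its cliques, and allowing an arbitrary starting graph is what removes the need to combine different values of $k$.

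We have made no attempt to keep the graphs small, and those produced here are enormous. This leaves a quantitative problem.

\begin{question}
Let $N(q)$ be the least integer such that, for every $\pi$, the graph in Theorem~\ref{T:rct} can be chosen with at most $N(q)$ vertices. How quickly does $N(q)$ grow?
\end{question}

\end{document}
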